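# CONTINUED FRACTIONS, COSETS, AND LARGE PARTIAL QUOTIENTS

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short elementary proof of the Gauss–Kuzmin theorem of Manin and Marcolli for subgroups of finite index in $GL(2,\mathbf Z)$. It uses a change of variables, the generation of $SL(2,\mathbf Z)$ by elementary matrices, and the convergence of one monotone sequence of numbers. Subgroups of $SL(2,\mathbf Z)$, for which the original statement needs a parity correction, are treated at the same time. We then obtain an exponential error term and the weak vanishing of modular symbols along convergents.

## §0. Introduction and summary

Manin and Marcolli ([ManMar], Theorem 0.1.2) found the joint limiting law of the $n$-th remainder of a random continued fraction and the coset of its $n$-th matrix of convergents. Their proof is based on the spectral theory of a transfer operator.

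Here we deduce this law from two properties of large partial quotients. After a large partial quotient, the remainder is almost uniformly distributed, so that the expansion nearly starts afresh. On the other hand, a finite coset space sees only the residues of the partial quotients modulo some $N$, so that large ones move the cosets as freely as arbitrary ones.

**0.1. Continued fractions and cosets.** Let $I$ be the set of irrational numbers in $(0,1)$. For every $k\in\mathbf Z$ put
$$\gamma_k=\begin{pmatrix}0&1\\1&k\end{pmatrix}.$$
If $\alpha=[k_1,k_2,\dots]=1/(k_1+1/(k_2+\cdots))\in I$ has convergents $p_n/q_n$, write
$$x_n(\alpha)=[k_{n+1},k_{n+2},\dots],\qquad g_n(\alpha)=\gamma_{k_1}\cdots\gamma_{k_n}=\begin{pmatrix}p_{n-1}&p_n\\ q_{n-1}&q_n\end{pmatrix}.$$

Let $G\subset GL(2,\mathbf Z)$ have finite index, let $\mathbf P=GL(2,\mathbf Z)/G$, and let $t_0\in\mathbf P$ be the trivial coset. The shift on $I\times\mathbf P$ is
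$$T(\alpha,s)=(1/\alpha-k_1,\ \gamma_{k_1}^{-1}s),\qquad\text{so that}\qquad T^n(\alpha,t_0)=(x_n(\alpha),\,g_n(\alpha)^{-1}t_0).$$

**0.1.1. The distribution problem.** For $x\in[0,1]$ and $t\in\mathbf P$ put
$$m_n(x,t)=\operatorname{Leb}\,\{\alpha\in I\mid x_n(\alpha)\le x,\ g_n(\alpha)^{-1}t_0=t\}.$$
Since $\det g_n=(-1)^n$, this vanishes unless $t$ belongs to
$$\mathbf P_n=\{gt_0\mid g\in GL(2,\mathbf Z),\ \det g=(-1)^n\}.$$
Each $\gamma_k^{\pm1}$ maps $\mathbf P_n$ bijectively onto $\mathbf P_{n+1}$. If $G\not\subset SL(2,\mathbf Z)$, then $\mathbf P_n=\mathbf P$ for all $n$. Otherwise $\mathbf P_0$ and $\mathbf P_1$ are disjoint halves of $\mathbf P$.

**0.1.2. Theorem.** *(a) If $G\not\subset SL(2,\mathbf Z)$, then for all $x\in[0,1]$ and $t\in\mathbf P$*
$$\lim_{n\to\infty}m_n(x,t)=\frac{\log(1+x)}{|\mathbf P|\log 2}.\tag{0.1}$$

*(b) If $G\subset SL(2,\mathbf Z)$, then $m_n(x,t)$ tends to twice this value along the parity class of those $n$ for which $t\in\mathbf P_n$, and it is zero for all other $n$.*

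In [ManMar], formula (0.1) is stated under the condition that $\mathrm{Red}(t)=\mathbf P$ for all $t$, where $\mathrm{Red}$ is the semigroup generated by the $\gamma_k$ with $k\ge1$. This condition always holds (see 1.2.1), and it does not exclude case (b). For instance, if $G=SL(2,\mathbf Z)$, then $m_n(1,t_0)$ is alternately $1$ and $0$. The proof of Lemma 1.1.1 of that paper uses transitivity by words of one common length, which is possible only in case (a). Thus (a) is the theorem of Manin and Marcolli for every group for which it is true, and (b) supplies the answer for the remaining groups.

The original proof realizes the transfer operator as a nuclear operator on a space of holomorphic functions and applies Krasnosel'skii's theory of positive operators. Lee and Sun [LeeSu] obtain a spectral gap on $C^1$ functions; they also note the failure of mixing in case (b). For congruence conditions the subject goes back to Szüsz [Sz], and ergodic versions are due to Moeckel [Moe] and to Jager and Liardet [JaLi]. The closest direct treatment is Borda's ([Bor], Theorem 8). It deals with $g_n \bmod m$, takes parity into account, and obtains an exponential rate by estimating the Perron–Frobenius operator on Lipschitz functions. A general alternative to spectral theory is coupling in a cone of regular densities, as in [Zw].

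The operator and cone arguments all have to control the regularity of the iterates, using the contraction of the inverse branches. The proof in §1 has no such step. It also needs no compactness argument and no ergodic theorem, and it does not assume the classical case $|\mathbf P|=1$. Its one analytic estimate is
$$\frac{1+y}{(1+xy)^2}\le 1+y.$$

**0.2. Sources of the method.** The measures of 1.1 and their transformation rule are classical: this is the Brodén–Borel–Lévy formula, see [L], [Doe], [IoKr]. Iosifescu [Io] used them, together with a contraction of total variation, in his simple proof for $|\mathbf P|=1$. The use of a decreasing maximum comes from the Markov–Doeblin argument for finite chains. Versions for equicontinuous chains, in which all neighbourhoods of one point are accessible, are also known; cf. [Nor], [LaSz]. Generation statements related to Lemma 1.1.2 appear in [Bor], §3, and in [LeeSu].

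What we add is the choice of the accessible point: we steer the chain towards the initial Lebesgue measure itself. A single word then brings both the coset and the density back to their initial state, and the inequality above is all that remains to be used.

The proof of Theorem 0.1.2 is complete in §1. The complements in §2 are not needed for it.

## §1. The limit formula

**1.1. A family of measures.** For $y\in[0,1]$ and $s\in\mathbf P$, let $\lambda_{y,s}$ be the probability measure on the sheet $I\times\{s\}$ with density
$$\rho_y(x)=\frac{1+y}{(1+xy)^2}.$$
In particular, $\lambda_{0,s}$ is Lebesgue measure on this sheet. Since $\rho_y\le1+y$, every Borel set $E\subset I\times\mathbf P$ satisfies
$$\lambda_{y,s}(E)\le\lambda_{0,s}(E)+y.\tag{1.1}$$

Put $c=1/(|\mathbf P_0|\log2)$. Let $\mu_n$ be the probability measure on $I\times\mathbf P_n$ with density $c/(1+x)$ on each sheet. It depends only on the parity of $n$.

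**1.1.1. Lemma.** *(i) The image of $\lambda_{y,s}$ under $T$ is the convex combination*
$$T_*\lambda_{y,s}=\sum_{k\ge1}w_k(y)\,\lambda_{1/(k+y),\,\gamma_k^{-1}s},\qquad w_k(y)=\frac{1+y}{(k+y)(k+y+1)}.\tag{1.2}$$

*(ii) We have $T_*\mu_n=\mu_{n+1}$, and $\mu_0$ is an average of the measures $\lambda_{y,s}$ with $s\in\mathbf P_0$:*
$$\mu_0=\sum_{s\in\mathbf P_0}\int_0^1\lambda_{y,s}\,\frac{c\,dy}{1+y}.$$

**Proof.** The shift maps the part $k_1=k$ of the sheet $s$ bijectively onto the sheet $\gamma_k^{-1}s$. It carries a density $f$ on this part to $(k+x)^{-2}f(1/(k+x))$. For $f=\rho_y$ the result is
$$\frac{1+y}{(k+x+y)^2}=w_k(y)\,\rho_{1/(k+y)}(x).$$
This proves (1.2). The weights add up to $1$ because mass is preserved.

For $f=1/(1+x)$ the result is $1/((k+x)(k+x+1))$. Each sheet of $\mathbf P_{n+1}$ receives one such term for each $k$, and their sum telescopes to $1/(1+x)$. The last formula is the identity $\int_0^1(1+xy)^{-2}dy=1/(1+x)$. ∎

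**1.1.2. Lemma.** *There is an integer $r\ge1$ such that, for every $K\ge1$, each $s\in\mathbf P_0$ can be written as*
$$s=\gamma_{k_1}\cdots\gamma_{k_{2r}}t_0\qquad\text{with all }k_i\ge K.$$

**Proof.** First allow arbitrary integers $k_i$. By the Euclidean algorithm, every element of $SL(2,\mathbf Z)$ is a product of matrices
$$\gamma_0\gamma_k=\begin{pmatrix}1&k\\0&1\end{pmatrix},\qquad\gamma_k\gamma_0=\begin{pmatrix}1&0\\k&1\end{pmatrix},\qquad k\in\mathbf Z.$$
Hence each $s\in\mathbf P_0$ is represented by a word of even length. Appending factors $\gamma_0\gamma_0=1$, we give these finitely many words a common length $2r$.

Since $\mathbf P$ is finite, $\left(\begin{smallmatrix}1&N\\0&1\end{smallmatrix}\right)$ acts trivially on it for some $N\ge1$. Then $\gamma_{k+N}=\gamma_k\left(\begin{smallmatrix}1&N\\0&1\end{smallmatrix}\right)$ acts in the same way as $\gamma_k$. It remains to add a large multiple of $N$ to every $k_i$. ∎

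**1.2. Proof of Theorem 0.1.2.** Fix a Borel set $A\subset I\times\mathbf P$ and put
$$u_n(y,s)=\lambda_{y,s}(T^{-2n}A),\qquad a_n=u_n(0,t_0),\qquad M_n=\sup_{[0,1]\times\mathbf P_0}u_n.$$
We will show that $a_n\to\mu_0(A)$.

Applying (1.2) $2j$ times, we express $u_{n+j}$ as an average of values of $u_n$:
$$u_{n+j}(y,s)=\sum_{\mathbf k=(k_1,\dots,k_{2j})}W_{\mathbf k}(y)\;u_n\big(y_{\mathbf k},\,(\gamma_{k_1}\cdots\gamma_{k_{2j}})^{-1}s\big).\tag{1.3}$$
Here $0<y_{\mathbf k}\le1/k_{2j}$, the weights add up to $1$, and $W_{\mathbf k}(y)\ge\prod_i(k_i+2)^{-2}$. In particular, $M_{n+1}\le M_n$. By Lemma 1.1.1(ii), $M_n\ge\mu_0(T^{-2n}A)=\mu_0(A)$. Hence $M_n$ decreases to a limit $M\ge\mu_0(A)$.

Fix $K$, and choose for each $s\in\mathbf P_0$ one word as in Lemma 1.1.2. The weights of these finitely many words are at least some $\delta>0$, independent of $y$. In (1.3) with $j=r$, the chosen word contributes the value $u_n(y_{\mathbf k},t_0)$, which is at most $a_n+1/K$ by (1.1). Use this bound for a portion $\delta$ of its weight, and the bound $M_n$ for all the remaining weight. This gives
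$$M_{n+r}\le\delta\,(a_n+1/K)+(1-\delta)\,M_n.\tag{1.4}$$

Letting $n\to\infty$ in (1.4), we get $\liminf a_n\ge M-1/K$. Since $K$ is arbitrary,
$$\liminf a_n\ge\mu_0(A).$$
The same inequality for the complement of $A$ reads $\limsup a_n\le\mu_0(A)$. Therefore
$$\lambda_{0,t_0}(T^{-2n}A)\to\mu_0(A).$$
Replacing $A$ by $T^{-1}A$, we also get $\lambda_{0,t_0}(T^{-2n-1}A)\to\mu_1(A)$.

Finally, take $A=(I\cap[0,x])\times\{t\}$. Then $\lambda_{0,t_0}(T^{-n}A)=m_n(x,t)$, while $\mu_n(A)$ equals $c\log(1+x)$ if $t\in\mathbf P_n$ and $0$ otherwise. This proves both (a) and (b). ∎

**1.2.1. Remark on transitivity.** The proof of Lemma 1.1.2 shows that every element of $GL(2,\mathbf Z)=SL(2,\mathbf Z)\cup\gamma_0SL(2,\mathbf Z)$ acts on $\mathbf P$ as some element of $\mathrm{Red}$. Hence $\mathrm{Red}(t)=\mathbf P$ for all $G$ and $t$. For modular subgroups, Kesseböhmer and Stratmann ([KeSt], Proposition 3.1) derived this condition from the ergodicity of the geodesic flow.

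## §2. Error term and modular symbols

**2.1. Rate of convergence.** The theorem in [ManMar] asserts no rate, but its spectral proof provides an exponential one. We can recover such a rate by adding to 1.2 an inequality of the type introduced by Doeblin and Fortet [DoeF].

**2.1.1. Proposition.** *There are $C>0$ and $0<\theta<1$, depending only on $G$, such that*
$$|\lambda_{y,s}(T^{-n}A)-\mu_n(A)|\le C\theta^n$$
*for all $n\ge0$, $y\in[0,1]$, $s\in\mathbf P_0$ and all Borel sets $A\subset I\times\mathbf P$. In particular, the error in Theorem 0.1.2 is $O(\theta^n)$, uniformly in $x$ and $t$.*

**Proof.** Keep the notation of 1.2, with $K=4$ and $\delta\le1/2$. On $[0,1]\times\mathbf P_0$ put
$$\omega_n=\sup u_n-\inf u_n,\qquad\ell_n=\sup|\partial_yu_n|.$$
Both are at most $1$, because $|\partial_y\rho_y(x)|=|1-2x-xy|/(1+xy)^3\le1$.

By (1.3), $\omega_{n+1}\le\omega_n$. As in (1.4), each value of $u_{n+r}$ has the form $\delta\,u_n(y',t_0)+(1-\delta)v$, where $0\le y'\le1/4$ and $\inf u_n\le v\le\sup u_n$. Hence
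$$\omega_{n+r}\le(1-\delta)\,\omega_n+\delta\,\ell_n/4.\tag{2.1}$$

Now take $j=1$ in (1.3). We have $|dy_{\mathbf k}/dy|=(k_2(k_1+y)+1)^{-2}\le1/4$. Moreover,
$$\left|\frac{w_k'(y)}{w_k(y)}\right|=\left|\frac1{1+y}-\frac1{k+y}-\frac1{k+y+1}\right|\le1,$$
so the weight $W_{\mathbf k}(y)=w_{k_1}(y)\,w_{k_2}(1/(k_1+y))$ satisfies $|W_{\mathbf k}'|\le2W_{\mathbf k}\le8(k_1k_2)^{-2}$. We may therefore differentiate (1.3) term by term. Doing so after subtracting the constant $(\sup u_n+\inf u_n)/2$ from both sides, we get
$$\ell_{n+1}\le\omega_n+\ell_n/4.\tag{2.2}$$

Put $B_n=\max(\omega_n,\ell_n/2)$. By (2.2), $\ell_{n+1}/2\le\frac34B_n$, so $B_n$ is non-increasing. Together with (2.1) this gives $B_{n+r}\le(1-\delta/2)B_n$. Since $\mu_0(A)$ is an average of values of $u_n$,
$$|u_n(y,s)-\mu_0(A)|\le\omega_n\le(1-\delta/2)^{\lfloor n/r\rfloor}.$$
This settles even times. For odd times replace $A$ by $T^{-1}A$. ∎

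**2.2. Modular symbols.** Let $G_0\subset PSL(2,\mathbf Z)$ have finite index. For $a,b\in\mathbf P^1(\mathbf Q)$, let $\{a,b\}$ be the modular symbol in the real homology of the compactified modular curve of $G_0$. We need only the rules $\{b,a\}=-\{a,b\}$ and $\{ga,gb\}=\{a,b\}$ for $g\in G_0$.

**2.2.1. Corollary.** *For every $h\in L^1(0,1)$,*
$$\lim_{n\to\infty}\int_0^1h(\alpha)\left\{\frac{p_{n-1}(\alpha)}{q_{n-1}(\alpha)},\frac{p_n(\alpha)}{q_n(\alpha)}\right\}d\alpha=0.$$

**Proof.** Let $G$ be the preimage of $G_0$ in $SL(2,\mathbf Z)$. The formula $\varphi(g^{-1}t_0)=\{g(\infty),g(0)\}$ defines a function on $\mathbf P$, and the symbol in the integral is $\varphi(g_n(\alpha)^{-1}t_0)$. The matrix $\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$ permutes each $\mathbf P_n$ and changes the sign of $\varphi$. Hence $\int\varphi\,d\mu_n=0$.

Since $\varphi$ is bounded, by linearity and density it suffices to treat the indicator $h$ of a set on which $k_1,\dots,k_{2j}$ are prescribed. By the computation in Lemma 1.1.1, $T^{2j}$ carries $h\lambda_{0,t_0}$ to a multiple of a single $\lambda_{y,s}$ with $s\in\mathbf P_0$. Now apply Proposition 2.1.1 to the sets $A=I\times\{t\}$. ∎

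Taking Cesàro means gives formula (2.21) of [ManMar], which is the precise form of their Theorem 0.2.1. For the vanishing of these means almost everywhere, see [Mar] and [KeSt].
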